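\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,longtable}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\osc}{\mathrm{osc}}
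\newcommand{\ext}{\mathrm{ext}}
\newcommand{\be}{\mathbf{e}}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the moment bound for the regularity radius\\
in high-contrast random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bella, Capoferri, Cherdantsev and
Vel\v{c}i\'c on the regularity radius $r_*$ for elliptic equations whose
coefficients vanish in random holes: under a multi-scale spectral gap
inequality with exponent $\beta$, the random variable $r_*^{\min\{d/2,\beta\}}$
has an exponential moment. We obtain concentration of the massive flux by
truncating a saddle point formula, and pass to the corrector by a Fourier
multiplier identity. The argument needs no large-scale Schauder or Lipschitz
theory, and never compares solutions in two different perforated domains.

\medskip
\noindent{\bf 2020 MSC classes:} primary 35B27, 35J70; secondary 60H25, 60E15.
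\end{abstract}

\tableofcontents

\section{Introduction}

A conductor containing many small, randomly placed insulating holes behaves on
large scales like a homogeneous material. Its potential solves an equation
$-\nabla\cdot a\nabla u=f$, in which the random matrix field $a$ is uniformly
elliptic outside the holes and zero inside them. Quantitative homogenization
asks how large a sample must be before the homogeneous description becomes
accurate.

The answer is governed by the \emph{corrector} $\phi$, which solves
\[
-\nabla\cdot a\nabla(x_i+\phi_i)=0\,,
\]
and by the \emph{flux corrector} $\sigma$. The \emph{regularity radius} $r_*$,
introduced by Gloria, Neukamm and Otto~\cite{GNO}, is the random scale beyond
which the oscillation of $(\phi,\sigma)$ on $B_R$ is a small multiple of $R$.
Moment bounds on $r_*$ lead to large-scale regularity and to growth estimates
for the corrector. In perforated media, corrector estimates are in turn the
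input for the error analysis of the double porosity model by Bonhomme,
Duerinckx and Gloria~\cite{BDG}.

\smallskip

Bella, Capoferri, Cherdantsev and Vel\v{c}i\'c \cite[Theorem~3.1]{BCCV} proved
that, for bounded and well separated holes,
\begin{equation}\label{eq:intro}
\E\Big[\exp\big(r_*^{\min\{d/2,\beta\}}/C\big)\Big]\le2\,,
\end{equation}
where $\beta$ is the decay exponent in the multi-scale spectral gap inequality
of Duerinckx and Gloria \cite{DG1,DG2}. They follow the scheme of~\cite{GNO}.
Excess decay and large-scale Schauder estimates feed a Campanato iteration,
which controls $(\phi,\sigma)$ by its massive approximation $(\phi_T,\sigma_T)$.
The latter is bounded by a spatial average of approximately local quantities
built from a second massive corrector on a smaller scale. The mean of this
average is estimated by sensitivity calculus and hole filling, and its
fluctuations by a concentration result from~\cite{DG1}. The sensitivity
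estimates are delicate, because moving the holes changes both the domain of the
equation and the operator that extends solutions into the holes.

There are other approaches in related settings. One can apply the sensitivity
calculus to $\phi$ itself and close the estimate with Caccioppoli's inequality,
as do Fischer and Otto~\cite{FO} for strongly correlated Gaussian fields, Josien
and Otto~\cite{JO}, and, for degenerate coefficients, Bella and
Kniely~\cite{BK}, Clozeau, Gloria and Qi~\cite{CGQ} and Gloria and
Qi~\cite{GQ}. This is more direct, but for bounded, weakly correlated
coefficients it loses stochastic integrability and does not give the exponent
in~\eqref{eq:intro}. The variational method of Armstrong and Smart~\cite{AS},
developed in \cite{AKM,AK,AKL}, gives very strong integrability by means of a
renormalisation scheme for a pair of subadditive quantities.

\smallskip

The purpose of this paper is to prove \eqref{eq:intro} by a shorter route,
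consisting of three steps.
\begin{enumerate}[1.]
\item An average of the massive flux on scale $R$ is the saddle value of a
functional that is a sum of contributions from unit cells. By Meyers' estimate,
these contributions can be truncated at a small cost. After truncation each cell
has influence $O(R^{-d})$, so concentration holds with the right exponent.
\item An integration by parts then shows that, on scale $R$, the flux of any
$a$-harmonic function $u$ is weakly close to $\bar a_R\nabla u$, for a constant
elliptic matrix $\bar a_R$. We never need to know that $\bar a_R$ converges as
$R\to\infty$.
\item The field $\nabla(\phi,\sigma)$ is a Fourier multiplier applied to
$(a-\bar a_R)(I+\nabla\phi)$. We use this identity at frequencies of order
$1/R$, sum over dyadic $R$, and absorb the energy by Caccioppoli's inequality.
\end{enumerate}
Beyond the objects needed to state the theorem, we use only textbook tools, the
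least elementary of which is Gehring's lemma.

Most of the ingredients are known. The massive corrector goes back to
Papanicolaou and Varadhan~\cite{PV}, and its exponentially weighted energy
estimate is used throughout \cite{GNO,BCCV}. Meyers' estimate was combined with
a spectral gap inequality by Naddaf and Spencer~\cite{NS}; large-scale versions
for degenerate media appear in \cite{AD,GQ}. Our concentration lemma is a
variant of the estimate for spatial averages in~\cite{DG1}, proved by the
classical method of \cite{GM,AiS}. The second step is a quantitative form of the
oscillating test function method~\cite{MT}, and weak bounds on
$(a-\bar a)\nabla u$ are central to \cite{AKM,AK,DGO}. The multiplier identity
is the polarisation formula of the theory of composites~\cite{Milton}, and the
final absorption is in the spirit of \cite{FO,JO}. What appears to be new is the
truncated saddle point formula, which yields the algebraic rate and the
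stochastic integrability at once, and the use of the multiplier identity with a
different matrix at each scale in place of regularity theory.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:problem} recalls the setting of~\cite{BCCV}, and
Section~\ref{sec:main} states the theorem. In Section~\ref{sec:proof} the three
steps above are carried out in Propositions~\ref{prop:flux},
\ref{prop:onescale} and~\ref{prop:sum}, and the theorem is deduced at the end.
Appendix~\ref{app:meyers} derives Meyers' estimate in perforated domains from
Gehring's lemma.

\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}

\begin{longtable}{ll}
\hline
\textbf{Symbol} & \textbf{Description}\\
\hline\hline
$B_r(x)$, $\square_L(x)$ & Ball of radius $r$, cube of side $L$, centred at $x$
(omitted if $x=0$)\\
$\|\cdot\|_m$ & Norm in $L^m(\Omega)$, for real $m\ge1$\\
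$\psi_t$ & Rescaled kernel $t^{-d}\psi(\cdot/t)$\\
$\M$, $\chi$ & Complement of the holes, and its characteristic function\\
$(\,\cdot\,)^\ext$ & Extension into the holes, see \eqref{eq:ext}\\
$\Phi$ & Extended corrector $(\phi^\ext,\sigma)$\\
$S(r)$, $r_*$ & Sublinearity modulus and regularity radius \eqref{eq:rstar}\\
$\gamma$ & The exponent $\min\{d/2,\beta\}$\\
$D$, $A$, $[\,\cdot\,]$ & Full gradient, full coefficient, cell average
\eqref{eq:notation}\\
$\varphi$, $J$ & Rescaled massive corrector and its flux \eqref{eq:massive}\\
\hline
\end{longtable}

\section{Statement of the problem}\label{sec:problem}

\subsection{Geometric and probabilistic setting}

Let $d\ge2$. The elements of the probability space $(\Omega,\mathcal F,\Pro)$
are sets $\omega\subset\R^d$, on which $\R^d$ acts measurably by the
translations $T_y\omega:=\omega-y$. The measure $\Pro$ is invariant and ergodic
under this action.

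\begin{assumption}\label{ass:geometry}
Each $\omega\in\Omega$ has connected complement and is a disjoint union of open
connected sets $\omega^k$, $k\in\mathbb N$. With constants independent of $k$
and $\omega$:
\begin{enumerate}[(i)]
\item $\operatorname{diam}\omega^k<\frac12$;
\item $\operatorname{dist}(\omega^k,\omega^j)>\varrho\operatorname{diam}\omega^k$
for all $j\neq k$, where $\varrho>0$;
\item $(\operatorname{diam}\omega^k)^{-1}\omega^k$ is minimally smooth in the
sense of \cite[Chapter~VI, \S3.3]{Stein}.
\end{enumerate}
\end{assumption}

We denote by $\chi$ the characteristic function of
$\M:=\R^d\setminus\omega$. As in~\cite{BCCV}, this set is identified with
$\R^d\setminus\overline\omega$ up to a null set.

The definition of $r_*$ involves the usual extension operator for such a
geometry, obtained from Stein's theorem on disjoint collars around the holes;
see \cite{Stein,CCV} and \cite[\S2.1]{BCCV}. It is a linear map
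$v\mapsto v^\ext$ on $H^1_\loc(\R^d)$ that fixes affine functions, satisfies
$v^\ext=v$ on $\M$, and obeys
\begin{equation}\label{eq:ext}
\|v^\ext\|_{L^2(U)}\le C_\ext\|\chi v\|_{L^2(U+B_1)}\,,\qquad
\|\nabla v^\ext\|_{L^2(U)}\le C_\ext\|\chi\nabla v\|_{L^2(U+B_1)}
\end{equation}
for all balls and cubes $U$, with $C_\ext$ independent of $\omega$. In
particular, $v^\ext$ depends only on $v|_\M$. The geometry enters our proof only
through these properties.

\subsection{Mathematical model}

Let $a=a_\omega$ be a jointly measurable field of symmetric matrices such that
$a_{T_y\omega}=a_\omega(\cdot+y)$ and
\begin{equation}\label{eq:elliptic}
a_-\chi I\le a\le a_+\chi I\,,
\end{equation}
where, without loss of generality, $0<a_-\le1\le a_+$. A function
$u\in H^1_\loc(\R^d)$ is \emph{$a$-harmonic} if $\nabla\cdot a\nabla u=0$ weakly
in $\R^d$.

\begin{definition}
The \emph{corrector} $\phi=(\phi_i)$ and the \emph{flux corrector}
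$\sigma=(\sigma_{ijk})$ are the random fields in $H^1_\loc(\R^d)$ whose
gradients are stationary, square integrable and of mean zero, and which almost
surely solve
\begin{equation}\label{eq:correctors}
\nabla\cdot q_i=0\,,\qquad
-\Delta\sigma_{ijk}=\partial_j(q_i)_k-\partial_k(q_i)_j\,,\qquad
q_i:=a(\be_i+\nabla\phi_i)\,.
\end{equation}
We put $\Phi:=(\phi^\ext,\sigma)$.
\end{definition}

Their construction is classical, see \cite[Chapter~8]{JKO} and
\cite[Lemma~1]{GNO}, and $\Phi$ is unique up to an additive constant. Almost
surely,
\begin{equation}\label{eq:ergodic}
\sup_{R\ge1}\fint_{B_R}|\nabla\Phi|^2<\infty
\qquad\text{and}\qquad
(\nabla\Phi)(R\,\cdot)\rightharpoonup0\ \text{ in }L^2_\loc(\R^d)
\text{ as }R\to\infty\,.
\end{equation}
Indeed, for $(\phi,\sigma)$ this is the ergodic theorem. Given the first
property, the second is equivalent by Rellich's theorem to
$R^{-1}\Phi(R\,\cdot)\to0$ in $L^2_\loc$ modulo constants. Hence both pass from
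$\phi$ to $\phi^\ext$ by \eqref{eq:ext}.

For a threshold $\mathcal C>0$, the \emph{regularity radius} is
\begin{equation}\label{eq:rstar}
r_*:=\inf\Big\{r\ge1\ :\ S(r)^2\le\frac1{\mathcal C}\Big\}\,,\qquad
S(r):=\sup_{R\ge r}\frac1R
\Big(\fint_{B_R}\Big|\Phi-\fint_{B_R}\Phi\Big|^2\Big)^{1/2}.
\end{equation}

The \emph{oscillation} $|\partial^\osc_UF(a)|$ of a random variable $F$ is the
supremum of $F(a_1)-F(a_2)$ over admissible coefficient fields $a_1,a_2$ that
agree with $a$ outside $U$. In~\cite{BCCV} the holes meeting $\partial U$ are
also kept fixed; our proof applies to either convention.

\begin{assumption}[Multi-scale Spectral Gap]\label{ass:sg}
There exist $c,M>0$ and $\beta\in(0,\infty]$ such that every random variable
$F=F(a)$ satisfies
\begin{equation}\label{eq:sg}
\operatorname{Var}[F]\le\E\left[\int_{[0,\infty)}(l+1)^{-d}\int_{\R^d}
\big|\partial^\osc_{B_{(l+1)M}(x)}F\big|^2\,\dr x\,\pi(\dr l)\right].
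\end{equation}
Here $\pi(\dr l)=c\exp(-l^\beta/c)\,\dr l$ if $\beta<\infty$.\footnote{The minus
sign is missing from \cite[Assumption~2.11]{BCCV}. This is a misprint: compare
Example~3 there, and \cite{DG1}.} If $\beta=\infty$, then $\pi$ is a point mass
of weight $c$ at $l=0$, and \eqref{eq:sg} is the ordinary Spectral Gap
Inequality.
\end{assumption}

Throughout, $\gamma:=\min\{d/2,\beta\}$. By the \emph{data} we mean
$d,a_\pm,C_\ext,\beta,c,M$. All constants, including those implicit in
$\lesssim$, depend only on the data.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:geometry} and~\ref{ass:sg} hold. There exist
$C,K<\infty$, depending only on the data, such that for every threshold
$\mathcal C\ge1$
\begin{equation}\label{eq:main}
\E\left[\exp\left(\frac{r_*^{\min\{d/2,\beta\}}}{C\,\mathcal C^{K}}\right)\right]
\le2\,.
\end{equation}
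In particular, under the ordinary Spectral Gap Inequality the exponent is $d/2$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~3.1]{BCCV}, where the dependence on the threshold, on the
geometry and on $c,M$ is left implicit. Since $r_*$ is nondecreasing in
$\mathcal C$, thresholds $\mathcal C<1$ are covered as well. In~\cite{BCCV}
inequality \eqref{eq:sg} is also assumed for all the rescaled fields
$a(L\,\cdot)$, $L\ge1$; we do not need this.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with a bounded differences inequality. This is the only place where
Assumption~\ref{ass:sg} is used.

\begin{lemma}\label{lem:conc}
Let $R\ge1$, and let $(b_z)_{z\in\Z^d}$ satisfy $0\le b_z\le R^{-d}$ and
$\sum_zb_z\le1$. Let $Y$ be a random variable such that, for all admissible
$a,a'$,
\begin{equation}\label{eq:differences}
|Y(a)-Y(a')|\le\sum_{z\,:\ a\not\equiv a'\text{ on }z+[0,1)^d}b_z\,.
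\end{equation}
Then $\|Y-\E[Y]\|_m\lesssim mR^{-\gamma}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\E[Y]=0$, so that $|Y|\le1$. Let $b(x,l)$ be the sum of the
$b_z$ over the cubes $z+[0,1)^d$ that meet $B_{(l+1)M}(x)$. Then
\begin{equation}\label{eq:b}
b(x,l)\lesssim\min\Big\{1,\Big(\frac{l+1}R\Big)^d\Big\}
\le\Big(\frac{l+1}R\Big)^\gamma,\qquad
\int_{\R^d}b(x,l)\,\dr x\lesssim(l+1)^d,
\end{equation}
and therefore $\int b(x,l)^2\,\dr x\lesssim R^{-d}(l+1)^{2d}$. By
\eqref{eq:differences} and the mean value theorem,
\[
\big|\partial^\osc_{B_{(l+1)M}(x)}e^{\lambda Y/2}\big|^2
\le\lambda^2\,b(x,l)^2\,e^{|\lambda|b(x,l)}\,e^{\lambda Y}.
\]
Let $|\lambda|\le c_0R^\gamma$. As $\gamma\le\beta$, for all sufficiently small
$c_0$ we obtain from \eqref{eq:sg} and \eqref{eq:b} that
\[
\operatorname{Var}[e^{\lambda Y/2}]
\le C\lambda^2R^{-d}\,\E[e^{\lambda Y}]
\int(l+1)^de^{Cc_0(l+1)^\gamma}\pi(\dr l)
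\le C_1\lambda^2R^{-d}\,\E[e^{\lambda Y}]\,.
\]
As $\gamma\le d/2$, after decreasing $c_0$ we also have
$C_1\lambda^2R^{-d}\le\frac12$. Hence $h(\lambda):=\log\E[e^{\lambda Y}]$
satisfies
\[
h(\lambda)\le2h(\lambda/2)+2C_1\lambda^2R^{-d}.
\]
Iterating, and using $2^nh(2^{-n}\lambda)\to\lambda\E[Y]=0$, we get
$h(\lambda)\le4C_1\lambda^2R^{-d}\le2$. Thus
$\E[\exp(c_0R^\gamma|Y|)]\le2e^2$, and the claim follows from $t^m\le m^me^t$.
\end{proof}

Next, we fix $R\ge1$ and introduce the massive corrector on scale $R$. It is
convenient to take $R$ as the unit of length, so we put $a^R:=a(R\,\cdot)$ and
$\chi^R:=\chi(R\,\cdot)$. The rescaled extension operator, still denoted by
$(\,\cdot\,)^\ext$, satisfies \eqref{eq:ext} with $\chi^R$ and $B_{1/R}$ in place
of $\chi$ and $B_1$. The cubes $Q=R^{-1}(z+[0,1)^d)$, $z\in\Z^d$, are called
\emph{cells}. We write
\begin{equation}\label{eq:notation}
Dv:=(v,\nabla v)\,,\qquad
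A:=\begin{pmatrix}\chi^R&0\\0&a^R\end{pmatrix},\qquad
[F]:=\Big(\fint_Q|F|^2\Big)^{1/2}\ \text{ on each cell }Q\,,
\end{equation}
and identify a vector $\be\in\R^d$ with $(0,\be)\in\R^{1+d}$. For a positive
weight $\mu$, let $H_\mu$ be the separable Hilbert space of all
$v\in H^1_\loc(\R^d)$ with finite norm $\|\mu Dv\|_{L^2}$.

\begin{lemma}\label{lem:energy}
Let $\kappa:=a_-/(2a_+)$, and let $\log\mu$ be $\kappa$-Lipschitz. For every
$g:\R^d\to\R^{1+d}$ with $\mu g\in L^2$ there exists $v=v^\ext\in H_\mu$ such
that $\|\mu Dv\|_{L^2}\lesssim\|\mu g\|_{L^2}$ and
\begin{equation}\label{eq:weak}
\int Dw\cdot A(g+Dv)=0\qquad\forall w\in H_{1/\mu}\,.
\end{equation}
All solutions of \eqref{eq:weak} in $H_\mu$ have the same $\chi^RDv$.
\end{lemma}

\begin{proof}
The form $\mathcal B(v,w):=\int D(\mu^2w)\cdot ADv$ is bounded on $H_\mu$, and
\[
\mathcal B(v,v)\ge(a_--\kappa a_+)\int\mu^2\chi^R|Dv|^2
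\gtrsim\int\mu^2|Dv^\ext|^2 .
\]
The last step is \eqref{eq:ext} summed over unit cubes, near each of which $\mu$
varies by a bounded factor. This proves uniqueness. The Lax--Milgram lemma on
the closed subspace $\{v=v^\ext\}$ gives $v$, with the stated bound, such that
$\mathcal B(v,w)=-\int D(\mu^2w)\cdot Ag$ for all $w$ in that subspace. Neither
side changes when $w$ is replaced by $w^\ext$, so the identity holds for all
$w\in H_\mu$. Finally, $w\mapsto\mu^2w$ maps $H_\mu$ onto $H_{1/\mu}$.
\end{proof}

From now on $\mu(x):=e^{-\kappa|x|}$. Given a unit vector $\be\in\R^d$, let
$\varphi=\varphi^\ext$ be the solution provided by Lemma~\ref{lem:energy} for
$g=\be$. Thus
\begin{equation}\label{eq:massive}
\int Dw\cdot J=0\quad\forall w\in H_{1/\mu}\,,\qquad
J:=A(\be+D\varphi)=\big(\chi^R\varphi,\ a^R(\be+\nabla\varphi)\big)\,.
\end{equation}
This is the usual massive corrector $\phi_T$, with $T=R^2$, after rescaling. It
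is defined for every $\omega$. All translates of $\mu$ define the same spaces
$H_\mu$ and $H_{1/\mu}$. By uniqueness, $J$ is therefore stationary, and the
energy estimate holds with every translate of $\mu$, so that
\begin{equation}\label{eq:uloc}
\sup_{y\in\R^d}\int_{\square_1(y)}|D\varphi|^2\lesssim1\,.
\end{equation}
Meyers' estimate, proved in Appendix~\ref{app:meyers}, improves this to
\begin{equation}\label{eq:meyers}
\sup_{y\in\R^d}\int_{\square_1(y)}[D\varphi]^p\lesssim1
\end{equation}
for some $p>2$ depending only on the data.

The next statement is the key step of the proof.

\begin{proposition}\label{prop:flux}
Let $\alpha:=\frac12-\frac1p$. Let $g:\R^d\to\R^{1+d}$ be deterministic and
supported in $\square_2$, with $\|g\|_{L^2}\le1$. Then $X:=\int g\cdot J$ is a
bounded random variable, and
\[
\|X-\E[X]\|_m\lesssim(mR^{-\gamma})^\alpha\qquad\forall m\ge1\,.
\]
\end{proposition}

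\begin{proof}
\emph{Step 1: a saddle point formula.}
Let $w_g\in H_{1/\mu}$ be the solution given by Lemma~\ref{lem:energy} for the
datum $g$ and the weight $1/\mu$. Consider the \emph{deterministic} sets
\[
V:=\Big\{v\in H_\mu:\int\mu\,[\be+Dv]^p\le C_0\Big\},\qquad
W:=\Big\{w\in H_{1/\mu}:\int\mu^{-2}|g+Dw|^2\le C_0\Big\},
\]
which are bounded in $H_\mu$ and $H_{1/\mu}$ respectively. By \eqref{eq:meyers}
and Lemma~\ref{lem:energy}, we can fix $C_0$ so that $\varphi\in V$ and
$w_g\in W$ for every $\omega$. Put
\[
\Lag(v,w):=\int(g+Dw)\cdot A(\be+Dv)\,.
\]
The equation for $\varphi$ gives $\Lag(\varphi,w)=X$ for all $w\in W$. Since $A$
is symmetric, the equation for $w_g$ gives $\Lag(v,w_g)=\Lag(\varphi,w_g)=X$ for
all $v\in V$. Consequently,
\begin{equation}\label{eq:saddle}
X=\inf_{v\in V}\,\sup_{w\in W}\Lag(v,w)\,.
\end{equation}

\emph{Step 2: truncation.}
With $\mu(Q):=\int_Q\mu$, we split $\Lag$ into a sum over cells:
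\[
\Lag(v,w)=\sum_Q\mu(Q)f_Q(v,w)\,,\qquad
f_Q(v,w):=\frac1{\mu(Q)}\int_Q(g+Dw)\cdot A(\be+Dv)\,.
\]
On $Q$ we have $|f_Q|\lesssim\mu^{-1}[g+Dw]\,[\be+Dv]$. Define $s>1$ by
$\frac1s=\frac12+\frac1p$. H\"older's inequality for the measure $\mu\,\dr x$
gives, for all $(v,w)\in V\times W$ and all $\omega$,
\begin{equation}\label{eq:Ls}
\Big(\sum_Q\mu(Q)|f_Q|^s\Big)^{1/s}\lesssim
\Big(\int\mu^{-1}[g+Dw]^2\Big)^{1/2}\Big(\int\mu\,[\be+Dv]^p\Big)^{1/p}
\lesssim1\,.
\end{equation}
Here we used that $\mu\le1$ and that $\mu$ varies by a bounded factor on each
cell. For $\Lambda>0$ let $f_Q^\Lambda:=\max\{-\Lambda,\min\{f_Q,\Lambda\}\}$ and
\begin{equation}\label{eq:Y}
Y:=\inf_{v\in V}\,\sup_{w\in W}\sum_Q\mu(Q)f^\Lambda_Q(v,w)\,.
\end{equation}
The functionals in \eqref{eq:saddle} and \eqref{eq:Y} are Lipschitz on
$V\times W$. Hence $V$ and $W$ can be replaced by fixed countable dense subsets,
and $X$ and $Y$ are measurable. Since
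$|f_Q-f_Q^\Lambda|\le\Lambda^{1-s}|f_Q|^s$, estimate \eqref{eq:Ls} yields
\[
|X|\lesssim1\qquad\text{and}\qquad|X-Y|\lesssim\Lambda^{1-s}.
\]

\emph{Step 3: concentration.}
For fixed $(v,w)$, the term $\mu(Q)f_Q^\Lambda$ depends only on $a^R|_Q$, because
$a$ determines $\chi$. Its modulus is at most $\Lambda\mu(Q)$. Therefore changing
$a^R$ on a family of cells changes $Y$ by at most $2\Lambda\sum\mu(Q)$, the sum
being taken over that family. As $\mu(Q)\le R^{-d}$ and
$\sum_Q\mu(Q)\lesssim1$, Lemma~\ref{lem:conc} applies to $Y/(C\Lambda)$. We
obtain
\[
\|X-\E[X]\|_m\lesssim\Lambda^{1-s}+\Lambda\,mR^{-\gamma},
\]
and conclude by choosing $\Lambda=(mR^{-\gamma})^{-1/s}$, since
$1-\frac1s=\alpha$.
\end{proof}

We now use $\varphi$ as an oscillating test function, to show that on scale $R$
the field $a$ acts on gradients of $a$-harmonic functions like a constant
matrix. The result is stated in the original variables. For a Schwartz function
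$\psi$ we put
\[
\|\psi\|_*:=\sup_{x\in\R^d}\,(1+|x|)^{2d}
\big(|\psi(x)|+|\nabla\psi(x)|+|\nabla^2\psi(x)|\big)\,.
\]

\begin{proposition}\label{prop:onescale}
Let $\nu:=\alpha/(2d+2)$. For every $R\ge1$ there exist a deterministic matrix
$\bar a_R$ and a random variable $\delta_R\ge0$ with the following properties.
\begin{enumerate}[(i)]
\item $|\bar a_R|\lesssim1$, and $\xi\cdot\bar a_R\xi\gtrsim|\xi|^2$ for all
$\xi\in\R^d$.
\item $\|\delta_R\|_m\lesssim(mR^{-\gamma})^\nu$ for all $m\ge1$.
\item For every Schwartz function $\psi$ and every $a$-harmonic function $u$ for
which the supremum below is finite,
\begin{equation}\label{eq:onescale}
\Big|\int\psi_R\,(a-\bar a_R)\nabla u\Big|\lesssim
\delta_R\,\|\psi\|_*\,\sup_{\rho\ge R}\Big(\fint_{B_\rho}|\nabla u|^2\Big)^{1/2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the matrix $\bar a_R$.}
By stationarity and \eqref{eq:uloc}, $\E[J]$ is a constant vector of length
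$\lesssim1$. Taking expectations in \eqref{eq:massive} shows that its first
component vanishes, so $\E[J]=(0,\bar q)$. The vector $\bar q$ depends linearly
on $\be$, and we define $\bar a_R$ by $\bar a_R^{\mathsf T}\be=\bar q$.

Test \eqref{eq:massive} with $\zeta\varphi$, where $\zeta\in C_0^\infty(\R^d)$,
and take expectations. The term containing $\nabla\zeta$ drops out, because
$\varphi\,a^R(\be+\nabla\varphi)$ is stationary. Hence $\E[D\varphi\cdot J]=0$,
and
\[
\be\cdot\bar a_R\be=\E[(\be+D\varphi)\cdot J]
\ge a_-\,\E\big[\chi^R|\be+\nabla\varphi|^2\big]\,.
\]
By \eqref{eq:uloc} and the trace inequality,
$|\int_{\square_L}\nabla\varphi|\lesssim L^{d-1}$ for $L\ge1$. Jensen's
inequality and \eqref{eq:ext}, applied to $\be\cdot x+\varphi$, therefore give for
a large deterministic $L$
\[
\frac12\le\fint_{\square_L}|\be+\nabla\varphi|^2
\lesssim\fint_{\square_{L+2}}\chi^R|\be+\nabla\varphi|^2 .
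\]
Taking expectations, we obtain (i).

\emph{Step 2: the centred flux is small in a negative norm.}
Put
\[
P:=J-\E[J]=\big(\chi^R\varphi,\ a^R(\be+\nabla\varphi)-\bar q\big)\,,\qquad
N:=\sup\Big\{\int_{\square_2}h\cdot P\ :\ \|h\|_{H^1(\square_2)}\le1\Big\}.
\]
By \eqref{eq:uloc} we have $N\le\|P\|_{L^2(\square_2)}\lesssim1$. Divide
$\square_2$ into $n^d$ equal cubes $U$, and replace $h$ by its mean on each of
them. Poincar\'e's inequality gives
\[
N\lesssim\frac1n+\sum_U|U|^{-1/2}\Big|\int_UP\Big|\,.
\]
By Proposition~\ref{prop:flux}, $\|N\|_m\lesssim n^{-1}+n^d\tau^\alpha$, where
$\tau:=mR^{-\gamma}$. If $\tau\le1$ we choose
$n=\lceil\tau^{-\alpha/(d+1)}\rceil$, and otherwise we use $N\lesssim1$. In both
cases
\begin{equation}\label{eq:N}
\|\sqrt N\|_m\le\|N\|_m^{1/2}\lesssim(mR^{-\gamma})^\nu.
\end{equation}
Moreover, the choice $h=(\varphi,0)$ and \eqref{eq:uloc} show that
\begin{equation}\label{eq:phismall}
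\int_{\square_2}\chi^R\varphi^2\lesssim N\,.
\end{equation}

\emph{Step 3: integration by parts.}
We replace $u$ by $R^{-1}u(R\,\cdot)$, which is $a^R$-harmonic. Suppose first
that $\psi$ is supported in $\square_2$, and normalise $\int_{\square_2}u=0$.
Since $\bar q$ is constant, \eqref{eq:massive} implies
$\int D(\psi u)\cdot P=0$, that is,
\[
\int\psi\,\nabla u\cdot\big(a^R(\be+\nabla\varphi)-\bar q\big)
=-\int u\,D\psi\cdot P\,.
\]
Subtracting the identity $\int\nabla(\psi\varphi)\cdot a^R\nabla u=0$, we find
\[
\int\psi\,\be\cdot(a^R-\bar a_R)\nabla u
=\int\varphi\,\nabla\psi\cdot a^R\nabla u-\int u\,D\psi\cdot P\,.
\]
We bound the first term on the right by \eqref{eq:phismall}, and the second by
$N\|uD\psi\|_{H^1(\square_2)}$. Poincar\'e's inequality and $N\lesssim\sqrt N$
then give
\begin{equation}\label{eq:local}
\Big|\int\psi\,\be\cdot(a^R-\bar a_R)\nabla u\Big|
\lesssim\sqrt N\,\|\psi\|_{C^2}\|\nabla u\|_{L^2(\square_2)}\,.
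\end{equation}

For $z\in\Z^d$ and $1\le i\le d$, let $N_{z,i}$ be defined like $N$, with the cube
$\square_2(z)$ and the direction $\be=\be_i$. Set
\[
\delta_R:=\sum_{z\in\Z^d}\sum_{i=1}^d(1+|z|)^{-3d/2}\sqrt{N_{z,i}}\,.
\]
Stationarity and \eqref{eq:N} give (ii). For a general $\psi$, take a smooth
partition of unity $\sum_z\zeta(\cdot-z)=1$ with $\zeta$ supported in
$\square_2$, and apply the translate of \eqref{eq:local} to each
$\zeta(\cdot-z)\psi$. Since
\begin{align*}
\|\zeta(\cdot-z)\psi\|_{C^2}&\lesssim(1+|z|)^{-2d}\|\psi\|_*\,,\\
\|\nabla u\|_{L^2(\square_2(z))}&\lesssim
(1+|z|)^{d/2}\sup_{\rho\ge1}\Big(\fint_{B_\rho}|\nabla u|^2\Big)^{1/2},
\end{align*}
summing over $z$ and undoing the rescaling yields (iii).
\end{proof}

The last proposition is deterministic. It says that if the errors $\delta_R$
have a small sum over the dyadic scales above $r$, then $S(r)$ is small.

\begin{proposition}\label{prop:sum}
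There exists $\theta_0\in(0,1]$, depending only on the data, such that almost
surely, for all $r\ge1$ and $0<\theta\le\theta_0$,
\[
\Theta(r):=\sum_{k=0}^\infty\delta_{2^kr}\le\theta^{d+3}
\qquad\Longrightarrow\qquad S(r)\lesssim\theta\,.
\]
\end{proposition}

\begin{proof}
Fix a realisation for which \eqref{eq:correctors} and \eqref{eq:ergodic} hold,
and put
\[
\En:=\sup_{R\ge r}\Big(\fint_{B_R}\big(1+|\nabla\Phi|^2\big)\Big)^{1/2}<\infty\,.
\]
By Poincar\'e's inequality, $S(r)$ is finite as well.

\emph{Step 1: Caccioppoli's inequality.}
Let $R\ge r$. Test the equations \eqref{eq:correctors} with
$\zeta^2(\phi_i^\ext-\text{const})$ and $\zeta^2(\sigma_{ijk}-\text{const})$
respectively, for suitable cut-offs $\zeta$. Together with \eqref{eq:ext} this
gives
\begin{align*}
\fint_{B_R}|\nabla\phi^\ext|^2+\fint_{B_{2R}}|q|^2
&\lesssim1+\fint_{B_{2R}}\chi|\nabla\phi|^2
\lesssim1+\frac1{R^2}\fint_{B_{4R}}\Big|\phi^\ext-\fint_{B_{4R}}\phi^\ext\Big|^2,\\
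\fint_{B_R}|\nabla\sigma|^2
&\lesssim\fint_{B_{2R}}|q|^2
+\frac1{R^2}\fint_{B_{2R}}\Big|\sigma-\fint_{B_{2R}}\sigma\Big|^2 .
\end{align*}
Hence
\begin{equation}\label{eq:cacc}
\En\lesssim1+S(r)\,.
\end{equation}

\emph{Step 2: one band of frequencies.}
Let $\rho\ge r$. The functions $u_i:=x_i+\phi_i^\ext$ are $a$-harmonic. With
$\Xi_i:=(a-\bar a_\rho)\nabla u_i$ we have
$q_i=\bar a_\rho\be_i+\bar a_\rho\nabla\phi_i^\ext+\Xi_i$. All these fields are
tempered distributions, as $\En<\infty$. On $\{\xi\ne0\}$, the Fourier transform
of \eqref{eq:correctors} reads
\[
\widehat{\nabla\phi_i^\ext}
=-\xi\,\frac{\xi\cdot\widehat{\Xi_i}}{\xi\cdot\bar a_\rho\xi}\,,\qquad
\widehat{q_i}=\bar a_\rho\widehat{\nabla\phi_i^\ext}+\widehat{\Xi_i}\,,\qquad
\widehat{\nabla\sigma_{ijk}}
=-\xi\,\frac{\xi_j(\widehat{q_i})_k-\xi_k(\widehat{q_i})_j}{|\xi|^2}\,.
\]
Thus $\widehat{\nabla\Phi}=\Gamma_\rho\,\widehat\Xi$ away from the origin, where
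the matrix $\Gamma_\rho(\xi)$ is smooth, even and homogeneous of degree zero. By
Proposition~\ref{prop:onescale}(i), each of its derivatives is bounded on the
unit sphere uniformly in $\rho$.

Fix a real, even Schwartz function $\eta$ whose Fourier transform
$\widehat\eta(\xi)=\int e^{-ix\cdot\xi}\eta(x)\,\dr x$ has compact support and
equals $1$ near the origin. Define $\mathcal K$ by
$\widehat{\mathcal K}(\xi):=(\widehat\eta(\xi)-\widehat\eta(2\xi))\Gamma_\rho(\xi)$.
As $\widehat{\mathcal K}$ is supported in a fixed annulus, $\mathcal K$ is a
Schwartz function with $\|\mathcal K\|_*\lesssim1$. By homogeneity,
\[
(\eta_{\theta\rho}-\eta_{2\theta\rho})*\nabla\Phi\,(x)
=\mathcal K_{\theta\rho}*\Xi\,(x)=\int\psi_\rho\,\Xi\,,\qquad
\psi(y):=\theta^{-d}\mathcal K\Big(\frac{x/\rho-y}\theta\Big).
\]
If $|x|\le\rho$, then $1+|y|\le2(1+|x/\rho-y|/\theta)$, so
$\|\psi\|_*\lesssim\theta^{-d-2}$. Applying \eqref{eq:onescale} on scale $\rho$
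to each entry of $\psi$, we obtain
\begin{equation}\label{eq:band}
\sup_{B_\rho}\big|(\eta_{\theta\rho}-\eta_{2\theta\rho})*\nabla\Phi\big|
\lesssim\theta^{-d-2}\,\delta_\rho\,\En\,.
\end{equation}

\emph{Step 3: summation and absorption.}
By \eqref{eq:ergodic} and the rapid decay of $\eta$, for every $x$ we have
\[
\eta_t*\nabla\Phi\,(x)=\int\eta(x/t-y)\,(\nabla\Phi)(ty)\,\dr y\to0
\qquad\text{as }t\to\infty\,.
\]
Let $R\in\{r,2r,4r,\dots\}$. Summing \eqref{eq:band} over $\rho=R,2R,4R,\dots$
therefore gives
\begin{equation}\label{eq:low}
\sup_{B_R}|\nabla(\eta_{\theta R}*\Phi)|
\lesssim\theta^{-d-2}\,\Theta(r)\,\En\le\theta\,\En\,.
\end{equation}
On the other hand, for every $y\in\R^d$,
\[
\Big(\fint_{B_R}|\Phi-\Phi(\cdot-\theta Ry)|^2\Big)^{1/2}
\le\theta R\,|y|\,(1+|y|)^{d/2}\,\En\,.
\]
Integrating against $|\eta(y)|\,\dr y$ and using $\int\eta=1$, we get
\begin{equation}\label{eq:high}
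\frac1R\Big(\fint_{B_R}|\Phi-\eta_{\theta R}*\Phi|^2\Big)^{1/2}
\lesssim\theta\,\En\,.
\end{equation}
By \eqref{eq:low} and \eqref{eq:high}, the root mean square distance on $B_R$
from $\Phi$ to the constants is $\lesssim\theta R\,\En$. The same follows for
every $R\ge r$ by passing to the next dyadic radius. In view of \eqref{eq:cacc},
\[
S(r)\lesssim\theta\,\En\lesssim\theta\,(1+S(r))\,.
\]
Since $S(r)<\infty$, the claim follows if $\theta_0$ is small enough.
\end{proof}

It remains to apply Markov's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta:=c_1\mathcal C^{-1/2}$. By Proposition~\ref{prop:sum}, we can choose
$c_1\in(0,\theta_0]$, depending only on the data, such that
$\Theta(r)\le\theta^{d+3}$ implies $S(r)^2\le1/\mathcal C$, and hence $r_*\le r$.
Summing the bounds of Proposition~\ref{prop:onescale}(ii) over dyadic scales, we
find $C_2\ge1$ such that
\[
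\|\Theta(r)\|_m\le C_2(mr^{-\gamma})^\nu\qquad\forall m,r\ge1\,.
\]
Put $L:=(eC_2\theta^{-d-3})^{1/\nu}\ge1$. Given $m\ge1$, let
$r:=(Lm)^{1/\gamma}$. Then
\[
\Pro(r_*^\gamma>Lm)\le\Pro\big(\Theta(r)>\theta^{d+3}\big)
\le\big(C_2L^{-\nu}\theta^{-d-3}\big)^m=e^{-m}.
\]
Consequently,
\[
\E\Big[\exp\Big(\frac{r_*^\gamma}{3L}\Big)\Big]
\le e^{1/3}+\frac13\int_1^\infty e^{m/3}e^{-m}\,\dr m<2\,.
\]
Since $3L=C\,\mathcal C^K$ with $K=(d+3)/(2\nu)$, this is \eqref{eq:main}.
\end{proof}

\begin{appendices}

\section{Meyers' estimate in perforated domains}\label{app:meyers}

Here we prove \eqref{eq:meyers} by the standard reverse H\"older argument.
Cubes have sides parallel to the axes, and $kU$ is the cube concentric with $U$
whose side is $k$ times as long. We use Gehring's lemma in the following form,
see \cite[Chapter~V, Proposition~1.1]{Giaquinta}.

\begin{lemma}[Gehring]\label{lem:gehring}
Let $1\le t<2$, and let $0\le f\in L^2_\loc(\R^d)$ satisfy
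\begin{equation}\label{eq:RH}
\Big(\fint_Uf^2\Big)^{1/2}\le C_3\Big(\fint_{2U}f^t\Big)^{1/t}
\end{equation}
for all cubes $U$ of side at most $1$. Then there exist $p>2$ and $C$, depending
only on $d$, $t$ and $C_3$, such that
$(\fint_Uf^p)^{1/p}\le C(\fint_{2U}f^2)^{1/2}$ for all cubes $U$ of side at most
$\frac12$.
\end{lemma}

\begin{lemma}[Meyers' estimate]
There exists $p>2$, depending only on the data, such that \eqref{eq:meyers} holds
for all $R\ge1$ and all $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $f:=1+[D\varphi]$ and $t:=2d/(d+2)$. We claim that every cube $U$ of side
$\ell\le1$ satisfies
\begin{equation}\label{eq:RH8}
\fint_Uf^2\lesssim\Big(\fint_{8U}f^t\Big)^{2/t}.
\end{equation}
Applying \eqref{eq:RH8} to the $8^d$ equal subcubes of a given cube yields
\eqref{eq:RH}. Lemma~\ref{lem:gehring} and \eqref{eq:uloc} then give
\eqref{eq:meyers}.

If $\ell\le1/R$, every cell that meets $U$ covers a fraction at least $3^{-d}$ of
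$3U$. As $f$ is constant on cells, $\sup_Uf^t\le3^d\fint_{3U}f^t$, and
\eqref{eq:RH8} follows.

Suppose that $\ell>1/R$, and let $\bar\varphi:=\fint_{6U}\varphi$. Test
\eqref{eq:massive} with $\zeta^2(\varphi-\bar\varphi)$, where $\zeta$ is a
cut-off of $5U$ in $6U$. Using Young's inequality and
$-\varphi(\varphi-\bar\varphi)\le\bar\varphi^2$, we get
\[
\fint_{5U}\chi^R|\nabla\varphi|^2\lesssim
1+\bar\varphi^2+\frac1{\ell^2}\fint_{6U}|\varphi-\bar\varphi|^2 .
\]
The right-hand side also controls $\fint_{3U}\varphi^2$, because $\ell\le1$. The
cells that meet $U$ lie in $3U$, and $3U+B_{1/R}\subset5U$. Hence
\eqref{eq:ext} and the Sobolev--Poincar\'e inequality give
\[
\fint_Uf^2\lesssim1+\fint_{3U}|D\varphi|^2
\lesssim1+\bar\varphi^2+\frac1{\ell^2}\fint_{6U}|\varphi-\bar\varphi|^2
\lesssim1+\Big(\fint_{6U}|D\varphi|^t\Big)^{2/t}.
\]
Finally, the cells that meet $6U$ lie in $8U$. Jensen's inequality on each of
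them gives $\int_{6U}|D\varphi|^t\le\int_{8U}[D\varphi]^t$, which proves
\eqref{eq:RH8}.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AiS} S.~Aida and D.~Stroock, Moment estimates derived from Poincar\'e
and logarithmic Sobolev inequalities, \emph{Math. Res. Lett.} \textbf{1} (1994),
75--86.

\bibitem{AD} S.~Armstrong and P.~Dario, Elliptic regularity and quantitative
homogenization on percolation clusters, \emph{Comm. Pure Appl. Math.}
\textbf{71} (2018), 1717--1849.

\bibitem{AK} S.~Armstrong and T.~Kuusi, \emph{Elliptic homogenization from
qualitative to quantitative}, arXiv:2210.06488.

\bibitem{AKL} S.~Armstrong, T.~Kuusi and A.~Loher, Homogenization at a
polynomial scale in high contrast, arXiv:2609.27647.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative
stochastic homogenization and large-scale regularity}, Grundlehren der
mathematischen Wissenschaften \textbf{352}, Springer, 2019.

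\bibitem{AS} S.~Armstrong and C.~Smart, Quantitative stochastic homogenization
of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}
\textbf{49} (2016), 423--481.

\bibitem{BCCV} P.~Bella, M.~Capoferri, M.~Cherdantsev and I.~Vel\v{c}i\'c,
Quantitative estimates for high-contrast random media, arXiv:2502.09493, version
of 2 June 2025.

\bibitem{BK} P.~Bella and M.~Kniely, Regularity of random elliptic operators
with degenerate coefficients and applications to stochastic homogenization,
arXiv:2210.01192.

\bibitem{BDG} E.~Bonhomme, M.~Duerinckx and A.~Gloria, Homogenization of the
stochastic double-porosity model, arXiv:2502.02847.

\bibitem{CCV} M.~Cherdantsev, K.~Cherednichenko and I.~Vel\v{c}i\'c,
High-contrast random composites: homogenisation framework and new spectral
phenomena, preprint (2021).

\bibitem{CGQ} N.~Clozeau, A.~Gloria and S.~Qi, Quantitative homogenization for
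log-normal coefficients, preprint (2024).

\bibitem{DG1} M.~Duerinckx and A.~Gloria, Multiscale functional inequalities in
probability: concentration properties, \emph{ALEA Lat. Am. J. Probab. Math.
Stat.} \textbf{17} (2020), 133--157.

\bibitem{DG2} M.~Duerinckx and A.~Gloria, Multiscale functional inequalities in
probability: constructive approach, \emph{Ann. H. Lebesgue} \textbf{3} (2020),
825--872.

\bibitem{DGO} M.~Duerinckx, A.~Gloria and F.~Otto, The structure of fluctuations
in stochastic homogenization, \emph{Comm. Math. Phys.} \textbf{377} (2020),
259--306.

\bibitem{FO} J.~Fischer and F.~Otto, Sublinear growth of the corrector in
stochastic homogenization: optimal stochastic estimates for slowly decaying
correlations, arXiv:1508.00025.

\bibitem{Giaquinta} M.~Giaquinta, \emph{Multiple integrals in the calculus of
variations and nonlinear elliptic systems}, Annals of Mathematics Studies
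\textbf{105}, Princeton University Press, 1983.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto, A regularity theory for random
elliptic operators, \emph{Milan J. Math.} \textbf{88} (2020), 99--170.

\bibitem{GQ} A.~Gloria and S.~Qi, Moment bounds on correctors for the degenerate
random conductance model, arXiv:2605.20115.

\bibitem{GM} M.~Gromov and V.~D.~Milman, A topological application of the
isoperimetric inequality, \emph{Amer. J. Math.} \textbf{105} (1983), 843--854.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization
of differential operators and integral functionals}, Springer, 1994.

\bibitem{JO} M.~Josien and F.~Otto, The annealed Calder\'on--Zygmund estimate as
convenient tool in quantitative stochastic homogenization, arXiv:2005.08811.

\bibitem{Milton} G.~W.~Milton, \emph{The theory of composites}, Cambridge
University Press, 2002.

\bibitem{MT} F.~Murat and L.~Tartar, $H$-convergence, in \emph{Topics in the
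mathematical modelling of composite materials}, Birkh\"auser, 1997, 21--43.

\bibitem{NS} A.~Naddaf and T.~Spencer, Estimates on the variance of some
homogenization problems, unpublished preprint (1998).

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Boundary value problems
with rapidly oscillating random coefficients, in \emph{Random fields (Esztergom,
1979)}, North-Holland, 1981, 835--873.

\bibitem{Stein} E.~M.~Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
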